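\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\eps{\varepsilon}
\def\Sch{{\rm S}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\title{Small L$^2$-Betti numbers\\ and Novikov-Shubin invariants\\ of quasi-isometric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-isometries preserve the vanishing of L$^2$-Betti numbers, but not their values, even up to proportionality. We show that the order of magnitude of the first one is preserved. If $\G$ and $\G'$ have at most $q$ generators and are quasi-isometric with constant $A$, then $b_1(\G')\le C\,b_1(\G)^{1-\eta}$ for every $\eta\in(0,1)$, where $C$ depends only on $q$, $A$ and $\eta$.

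The method compares spectral densities in any degree, and needs neither amenability nor an invariant measure. It gives explicit bounds for the higher L$^2$-Betti numbers. It also shows that positivity of Novikov-Shubin invariants is preserved in the first degree without spectral gap, if the L$^2$-Betti number there vanishes. The same holds in all degrees when one of the groups has rapid decay and at most one non-zero L$^2$-Betti number.

Gromov's question on the invariance of the Novikov-Shubin numbers themselves is not decided here.
\end{abstract}

\section{Introduction.}

In this paper we compare the spectra near zero of two quasi-isometric groups, with no amenability assumption. We prove that the large scale geometry of a finitely generated group determines how small its first L$^2$-Betti number is. The same argument is then applied to higher L$^2$-Betti numbers and to Novikov-Shubin invariants.

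\medskip

The subject comes from Gromov's discussion of L$^2$-invariants and quasi-isometries in \cite[Section 8.A]{Gromov}. The vanishing of each L$^2$-Betti number is a quasi-isometry invariant, by Soardi \cite{Soardi} in degree one and by Pansu \cite{Pansu} in general. The non-zero values behave differently. They are proportional for measure equivalent groups, by Gaboriau's theorem \cite{Gaboriau}, but Whyte \cite{Whyte} showed that quasi-isometric groups may even have Euler characteristics of opposite signs. As for the Novikov-Shubin invariants, Sauer \cite{Sauer} proved that they agree for quasi-isometric amenable groups of finite type, and the general question is recorded as open in \cite[Remark 12.17]{Lueck2}.

We fall short of answering that question. What we prove are inequalities between the two spectra, which determine orders of magnitude but not exact exponents of decay.

The classical comparison of spectral densities, due to Gromov and Shubin \cite{GS}, uses a single trace for both complexes. In Sauer's theorem amenability supplies such a trace, through an invariant measure on a coupling of the two groups. In general no common trace exists, as Whyte's examples show. We therefore keep the two traces apart, and use each of them only as a pointwise quantity. A projection with small trace for $\G$ is small on every vector of moderate $\ell^1$-norm. On the other hand the trace for $\G'$ can be read off from finitely many vectors. These vectors need not be summable, because they involve a Hodge projection. So we cut each of them into a finitely supported part and a remainder which is small in $\ell^2$, and balance the two errors.

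\medskip

The first part of the paper deals with degree one. Here the finitely supported part is a flow transported by the random walk, and its $\ell^1$-norm grows linearly with the number of steps. Flows of this kind were used by Gournay \cite{Gournay} to study $\ell^p$-cohomology. The remainder is a return probability, and the finitary Gromov theorem of Shalom and Tao \cite{ST} makes it decay faster than any power, uniformly in the group. The outcome is the bound
$$
b_1(\G')\le C(q,A,\eta)\,b_1(\G)^{1-\eta}
$$
for all $A$-quasi-isometric groups with at most $q$ generators (Theorem \ref{main}). Finite presentability is not required. The exponent cannot exceed $1$, and the dependence on $q$ is necessary. We know of no earlier inequality between non-zero L$^2$-Betti numbers of general quasi-isometric groups.

\medskip

In the second part we pass to arbitrary degrees. The Markov property is lost, and the $\ell^1$-norm may grow exponentially. This still gives a H\"older bound for $b_n$ when the preceding differential has a spectral gap, and a doubly logarithmic bound for sofic groups (Theorem \ref{higher}). For groups with rapid decay the exponential loss becomes polynomial, and an induction on the degree is possible. These estimates lead to the results on positivity of Novikov-Shubin invariants in Section \ref{sec:NS}.

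\section{The first L$^2$-Betti number.}\label{sec:one}

Throughout, $\G$ and $\G'$ are groups with fixed finite generating sets and the corresponding word metrics. Primed symbols refer to $\G'$. We write $b_n=b_n(\G)$ for the L$^2$-Betti numbers, and refer to \cite{Lueck1} for their basic theory.

The standard basis of $\ell^2(\G)^m$ is $\{\delta_{x,j}\}$, and $\delta_j:=\delta_{e,j}$. An operator is equivariant if it commutes with the left translations $\lambda(x)$. Its trace is then $\tau(T)=\sum_j(T\delta_j,\delta_j)$. If $T$ is equivariant, the non-zero spectra of $T^*T$ and $TT^*$ have the same distribution with respect to $\tau$.

For any matrix $T$, equivariant or not, $\|T\|_\Sch$ denotes the supremum of the $\ell^1$-norms of its rows and columns. It bounds the norms of $T$ and $T^*$ on both $\ell^1$ and $\ell^2$.

\begin{Dfn}
We say that $\G$ and $\G'$ are {\it $A$-quasi-isometric} if there are $A$-Lipschitz maps $f:\G\to\G'$ and $g:\G'\to\G$ such that $gf$ and $fg$ move each point by at most $A$.
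\end{Dfn}

Any quasi-isometry yields such a pair, with $A$ bounded in terms of its constants. The main result of this section is the following.

\begin{Thm}\label{main}
Let $\G$ and $\G'$ be $A$-quasi-isometric with respect to generating sets with at most $q$ elements.
\begin{itemize}
\item[$(i)$] For every $\eta\in(0,1)$ we have $b_1'\le C\,b_1^{1-\eta}$, where $C$ depends only on $q$, $A$ and $\eta$.
\item[$(ii)$] If $0<b_1\le1$ and the Laplacian on $\ell^2(\G')$ satisfies $\Delta'\ge\gamma>0$, then $b_1'\le C\gamma^{-2}\,b_1\log^2({\rm e}/b_1)$, where $C$ depends only on $q$ and $A$.
\end{itemize}
\end{Thm}

The proof takes the next two subsections. The first one is independent of the degree, and will be used again in Section \ref{sec:comp}.

\subsection{Transfer of small traces}

For $y=(y_1,\dots,y_m)\in\ell^1(\G)^m$ set
$$
\|y\|_r:=\Big(\sum_j\|\lambda(y_j)\|^2\Big)^{1/2},
$$
where $\lambda(y_j)$ is left convolution by $y_j$. Clearly $\|y\|_r\le\|y\|_1$.

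\begin{Lemma}\label{small}
If $E$ is an equivariant projection on $\ell^2(\G)^m$, then $\|Ey\|\le\tau(E)^{1/2}\|y\|_r$.
\end{Lemma}

\begin{proof}
By equivariance $Ey=\sum_j\lambda(y_j)E\delta_j$. Since $\sum_j\|E\delta_j\|^2=\tau(E)$, the Cauchy-Schwarz inequality applies.
\end{proof}

Now let $\partial:\ell^2(\G')^{l}\to\ell^2(\G')^{m'}$ be given by a matrix over the group ring, and fix $M>0$ with $M\ge\|\partial\|^2$. Let $\Pi'$ be the projection onto $\ker\partial^*$, and set $N(x):=\tau(\chi_{(0,x^2]}(\partial^*\partial))$. For integers $k\ge0$ define
\begin{equation}\label{theta}
\theta_{k,j}:=\Big(1-\frac{\partial\partial^*}{M}\Big)^k\delta_j,\qquad
T_k:=\int_{(0,\sqrt M]}\Big(1-\frac{x^2}{M}\Big)^{2k}dN(x).
\end{equation}
The vectors $\theta_{k,j}$ are finitely supported and have $\ell^2$-norm at most $1$. We have $\theta_{k,j}-\Pi'\delta_j=(1-\partial\partial^*/M)^k(1-\Pi')\delta_j$, hence
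\begin{equation}\label{tail}
\sum_j\|\theta_{k,j}-\Pi'\delta_j\|^2=T_k.
\end{equation}

\begin{Lemma}\label{transfer}
Let $E$ and $E'$ be equivariant projections on $\ell^2(\G)^m$ and $\ell^2(\G')^{m'}$. Let $\Phi:\ell^2(\G')^{m'}\to\ell^2(\G)^m$ and $\Psi:\ell^2(\G)^m\to\ell^2(\G')^{m'}$ be matrices, and let $L\ge1$ bound $m'$, $\|\Phi\|_\Sch$ and $\|\Psi\|_\Sch$. Set
$$
\kappa:=\|E'-\Pi'\Psi E\Phi E'\|,\qquad \nu_k:=\max_j\|\Psi^*\theta_{k,j}\|_r.
$$
Then, for every $k\ge0$,
$$
\tau(E')\le3L^4\big(\nu_k^2\,\tau(E)+T_k+\kappa^2\big).
$$
\end{Lemma}

\begin{proof}
Take adjoints in the definition of $\kappa$ and evaluate at $\delta_j$. This gives
$$
\|E'\delta_j\|\le\|E'\Phi^*E\Psi^*\Pi'\delta_j\|+\kappa\le L\|E\Psi^*\Pi'\delta_j\|+\kappa.
$$
Replacing $\Pi'\delta_j$ with $\theta_{k,j}$ and using Lemma \ref{small}, we get
$$
\|E'\delta_j\|\le L\nu_k\,\tau(E)^{1/2}+L^2\|\theta_{k,j}-\Pi'\delta_j\|+\kappa.
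$$
It remains to square, sum over $j\le m'$, and apply (\ref{tail}).
\end{proof}

\begin{Lemma}\label{decay}
The numbers $T_k$ tend to $0$. Moreover:
\begin{itemize}
\item[$(i)$] if $N(x)\le cx^a$ for all $x>0$, with $a>0$, then $T_k\le c\,c_a(M/k)^{a/2}$ for $k\ge1$, where $c_a$ depends only on $a$;
\item[$(ii)$] if $N$ vanishes on $(0,\sqrt\gamma)$, then $T_k\le l\,{\rm e}^{-2k\gamma/M}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The measure $dN$ has mass at most $l$ and no atom at $0$, and $T_k\le\int{\rm e}^{-2kx^2/M}dN(x)$. This proves the first statement and $(ii)$. Integration by parts gives $(i)$.
\end{proof}

\subsection{Harmonic cochains on Cayley graphs}

Let $s_1,\dots,s_m$ be the generators of $\G$. The edge $(x,j)$ of the Cayley graph goes from $x$ to $xs_j$. For a function $u$ on $\G$ we put $du(x,j):=u(xs_j)-u(x)$, and $\Delta:=d^*d$ on $\ell^2(\G)$.

Let $Z\subset\ell^2(\G)^m$ consist of the square summable cochains $du$, where $u$ is an arbitrary function. This space is closed, being defined by the vanishing of the sums along closed paths. Let $B\subset Z$ be the closure of $d\,\ell^2(\G)$, and let $E$ be the projection onto $Z\ominus B$. Then $\tau(E)=b_1$, see \cite{BV}.

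We use the notation of the previous subsection with $\partial=d'$ and $M=4m'$. Thus $\Pi'$ is the projection onto the orthogonal complement of $B'$.

\begin{Lemma}\label{maps}
Under the hypotheses of Theorem \ref{main} there are matrices $\Phi$ and $\Psi$, with $\|\Phi\|_\Sch$ and $\|\Psi\|_\Sch$ bounded in terms of $q$ and $A$, such that $E'=\Pi'\Psi E\Phi E'$.
\end{Lemma}

\begin{proof}
For each edge $(x,j)$ of $\G$ choose a path of length at most $A$ from $f(x)$ to $f(xs_j)$. Let $(\Phi\omega)(x,j)$ be the signed sum of the cochain $\omega$ along this path. Define $\Psi$ from $g$ in the same way. Then
$$
\Phi(d'v)=d(v\circ f),\qquad\Psi(du)=d'(u\circ g)
$$
for all functions $v$ on $\G'$ and $u$ on $\G$.

The rows of $\Phi$ have $\ell^1$-norm at most $A$. Each fibre of $f$ lies in a ball of radius $A$, hence has at most $(2q+1)^A$ points. So an edge of $\G'$ is crossed by a number of paths bounded in terms of $q$ and $A$, which bounds the columns. The same holds for $\Psi$. Since the fibres of $g$ are uniformly finite, $u\circ g$ is square summable whenever $u$ is. Therefore $\Psi B\subset B'$.

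Let $h=d'v\in Z'\ominus B'$. The value of $w:=v\circ f\circ g-v$ at a point $y$ is a signed sum of at most $A$ values of $h$, on edges within distance $A$ of $y$. So $w\in\ell^2(\G')$, and $\Psi\Phi h-h=d'w\in B'$. Moreover $\Phi h\in Z$, hence $\Phi h-E\Phi h\in B$. It follows that
$$
h=\Pi'h=\Pi'\Psi\Phi h=\Pi'\Psi E\Phi h.\qedhere
$$
\end{proof}

\begin{Lemma}\label{markov}
We have $\|\theta_{k,j}\|_1\le1+k$.
\end{Lemma}

\begin{proof}
The operator $P:=1-\Delta'/M$ is the transition operator of the lazy simple random walk, so it is a contraction of $\ell^1(\G')$. Summing a geometric series,
$$
\Big(1-\frac{d'd'^*}{M}\Big)^k=1-\frac1M\,d'\Big(\sum_{i<k}P^i\Big)d'^*.
$$
On $\ell^1$ the norm of $d'$ is at most $2m'$ and that of $d'^*$ is at most $2$. The product of these two bounds is $M$.
\end{proof}

The first step in the next proof is the spectral embedding argument of Lyons and Oveis Gharan \cite{LO}.

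\begin{Lemma}\label{growth}
For every $D>0$ there is a constant $C_D$, depending only on $D$, such that $N(x)\le C_Dx^D$ for all $x>0$ whenever $\G'$ is not virtually nilpotent.
\end{Lemma}

\begin{proof}
Let $V(r)$ be the number of points in a ball of radius $r$ in $\G'$. Let $Q:=\chi_{[0,x^2]}(\Delta')$ and $t:=\tau(Q)$, so that $t\ge N(x)$. Set $v_y:=Q\delta_y$ for $y\in\G'$. Then $\|v_y\|^2=t$, and
$$
\sum_j\|v_{ys_j'}-v_y\|^2=\tau(d'Qd'^*)=\tau(Q\Delta')\le x^2t.
$$
Hence $\|v_y-v_e\|\le|y|\,x\sqrt t$. So $|(v_y,v_e)|\ge t/2$ when $|y|\le1/(2x)$. On the other hand $\sum_y|(v_y,v_e)|^2=\|Q\delta_e\|^2=t$. Therefore
$$
N(x)\le t\le\frac4{V(1/(2x))}.
$$
Shalom and Tao \cite{ST} proved that for every $D$ there is $R_D$, independent of the group and of the generating set, with the following property: if $V(r)\le r^D$ for a single $r\ge R_D$, then the group is virtually nilpotent. In our case this gives $V(r)\ge c_Dr^D$ for all $r>0$, with $c_D>0$ depending only on $D$.
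\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\G'$ is virtually nilpotent it is amenable, and $b_1'=0$ by \cite{CG}. So we may exclude this case. By Lemma \ref{maps} we can apply Lemma \ref{transfer} with $\kappa=0$ and with $L$ depending only on $q$ and $A$. Lemma \ref{markov} gives $\nu_k\le L(1+k)$. Hence
\begin{equation}\label{degone}
b_1'\le3L^6\big((1+k)^2b_1+T_k\big),\qquad k\ge0.
\end{equation}

$(i)$ If $b_1=0$, let $k\to\infty$. If $b_1>1$, use $b_1'\le q$. Otherwise fix $D$ with $4/(D+4)\le\eta$. By Lemmas \ref{growth} and \ref{decay}$(i)$ we have $T_k\le C(q,D)k^{-D/2}$. With $k=\lceil b_1^{-2/(D+4)}\rceil$, both terms in (\ref{degone}) are at most a constant times $b_1^{D/(D+4)}$, and $b_1^{D/(D+4)}\le b_1^{1-\eta}$.

$(ii)$ Take $k=\lceil\frac M{2\gamma}\log(1/b_1)\rceil$. Lemma \ref{decay}$(ii)$ gives $T_k\le b_1$. Since $\gamma\le M\le4q$, we also have $1+k\le8q\gamma^{-1}\log({\rm e}/b_1)$. Now apply (\ref{degone}).
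\end{proof}

Exchanging the two groups, we obtain the following.

\begin{Cor}
Let $\G_i$ and $\G_i'$ be $A$-quasi-isometric groups with at most $q$ generators, where $A$ and $q$ do not depend on $i$. If $b_1(\G_i)$ is positive and tends to $0$, then so does $b_1(\G_i')$, and
$$
\lim_{i\to\infty}\frac{\log b_1(\G_i')}{\log b_1(\G_i)}=1.
$$
\end{Cor}

\begin{exmp}
Let $F_r$ be the free group of rank $r$, and generate $F_r\times\mathbb Z/n$ by a free basis and a generator of $\mathbb Z/n$. The groups $F_2\times\mathbb Z/n$ and $F_3\times\mathbb Z/n$ are quasi-isometric uniformly in $n$. Their first L$^2$-Betti numbers are $1/n$ and $2/n$. So the exponent in Theorem \ref{main} cannot be larger than $1$.

If instead all elements of $\mathbb Z/n$ are included among the generators, then $F_2\times\mathbb Z/n$ is $1$-quasi-isometric to $F_2$, whose first L$^2$-Betti number is $1$. So the bound on the number of generators cannot be dropped.

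We do not know whether Theorem \ref{main}$(i)$ holds with $\eta=0$.
\end{exmp}

\section{Comparison of spectral densities.}\label{sec:comp}

By a {\it complex over} $\G$ we mean a cochain complex $\mathcal C$ with terms $\mathcal C^k=\ell^2(\G)^{m_k}$, whose differentials $d_k$ are matrices over $\mathbb Z\G$. We denote by $b_k$ the trace of the projection onto $\ker d_k\cap\ker d_{k-1}^*$, and set
$$
N_k(\eps):=\tau\big(\chi_{(0,\eps^2]}(d_k^*d_k)\big).
$$
If $\G$ is of type $F_{n+1}$, a classifying space with finite $(n+1)$-skeleton gives such a complex up to degree $n+1$. Then $b_k=b_k(\G)$ for $k\le n$.

\begin{Dfn}\label{dom}
Let $\mathcal C$ and $\mathcal C'$ be complexes over $\G$ and $\G'$, and let $L\ge2$. We say that $\mathcal C'$ is {\it $L$-dominated by $\mathcal C$ in degree $n$} if there are matrices
\begin{align*}
\Phi&:\mathcal C'^k\to\mathcal C^k&&(k=n,n+1),\\
\Psi&:\mathcal C^k\to\mathcal C'^k&&(k=n-1,n),\\
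K&:\mathcal C'^k\to\mathcal C'^{k-1}&&(k=n,n+1)
\end{align*}
such that
$$
d_n\Phi=\Phi d_n',\qquad\Psi d_{n-1}=d_{n-1}'\Psi,\qquad\Psi\Phi=1+d_{n-1}'K+Kd_n'\ \text{ on }\mathcal C'^n,
$$
and such that $L$ bounds $m'_{n-1}$, $m'_n$ and the norms $\|\cdot\|_\Sch$ of $\Phi$, $\Psi$, $K$ and $d'_{n-1}$.
\end{Dfn}

The complexes of two quasi-isometric groups of type $F_{n+1}$ dominate each other in all degrees up to $n$ (see the Appendix). In this section $\theta_{k,j}$, $T_k$ and $\nu_k$ refer to $\partial=d'_{n-1}$ and $M=L^2$. Since $1-\partial\partial^*/M$ has norm at most $2$ on $\ell^1$, we always have
\begin{equation}\label{expo}
\nu_k\le2^kL.
\end{equation}

\begin{Thm}\label{compare}
Let $\mathcal C'$ be $L$-dominated by $\mathcal C$ in degree $n$. Then, for all $k\ge0$ and $0<\eps\le\rho\le1$,
\begin{align}
b_n'&\le3L^4\big(\nu_k^2\,b_n+T_k\big),\label{betti}\\
b_n'+N_n'(\eps)&\le12L^8\Big(\nu_k^2\big(b_n+N_n(\rho)\big)+T_k+\frac{\eps^2}{\rho^2}\Big).\label{density}
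\end{align}
In particular $b_n=0$ implies $b_n'=0$.
\end{Thm}

\begin{proof}
Let $\Pi$ be the projection onto $\ker d_{n-1}^*$, and set
$$
E:=\Pi-\chi_{(\rho^2,\infty)}(d_n^*d_n),\qquad E':=\Pi'-\chi_{(\eps^2,\infty)}(d_n'^*d_n').
$$
These are equivariant projections, because $d_nd_{n-1}=0$ and $d'_nd'_{n-1}=0$. Their traces are $b_n+N_n(\rho)$ and $b_n'+N_n'(\eps)$.

Let $\psi$ be a unit vector in the range of $E'$, so that $\Pi'\psi=\psi$ and $\|d_n'\psi\|\le\eps$. Since $\Pi'd'_{n-1}=0$, the homotopy identity gives
$$
\psi=\Pi'\Psi\Phi\psi-\Pi'Kd_n'\psi.
$$
The map $\Psi$ sends the closed range of $d_{n-1}$ into that of $d'_{n-1}$, hence $\Pi'\Psi(1-\Pi)=0$. Therefore
\begin{equation}\label{error}
\psi-\Pi'\Psi E\Phi\psi=\Pi'\Psi(\Pi-E)\Phi\psi-\Pi'Kd_n'\psi.
\end{equation}
By the spectral theorem,
$$
\|(\Pi-E)\Phi\psi\|\le\rho^{-1}\|d_n\Phi\psi\|=\rho^{-1}\|\Phi d_n'\psi\|\le L\eps/\rho.
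$$
So $\kappa\le L^2\eps/\rho+L\eps\le2L^2\eps/\rho$, and Lemma \ref{transfer} gives (\ref{density}).

For (\ref{betti}) define $E$ and $E'$ with $\rho=\eps=0$. Then $d_n'\psi=0$ and $d_n\Phi\psi=0$, so the right hand side of (\ref{error}) vanishes and $\kappa=0$. The last statement follows by letting $k\to\infty$.
\end{proof}

\begin{Thm}\label{higher}
Let $\mathcal C'$ be $L$-dominated by $\mathcal C$ in degree $n$.
\begin{itemize}
\item[$(i)$] If $N'_{n-1}$ vanishes on $(0,\sqrt\gamma)$, with $\gamma>0$, then $b_n'\le C\,b_n^\sigma$, where $C$ and $\sigma>0$ depend only on $L$ and $\gamma$.
\item[$(ii)$] If $\G'$ is sofic and $0<b_n\le{\rm e}^{-{\rm e}}$, then $b_n'\le C/\log\log(1/b_n)$, where $C$ depends only on $L$.
\end{itemize}
\end{Thm}

\begin{proof}
$(i)$ Set $c:=2\gamma/L^2$ and $\sigma:=c/(c+\log4)$. For $0<u\le1$, the choice $k=\lfloor\log(1/u)/(c+\log4)\rfloor$ gives
\begin{equation}\label{balance}
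4^ku+{\rm e}^{-ck}\le(1+{\rm e}^c)\,u^\sigma.
\end{equation}
By (\ref{betti}), (\ref{expo}) and Lemma \ref{decay}$(ii)$, we have $b_n'\le3L^6(4^kb_n+{\rm e}^{-ck})$ for all $k$. If $0<b_n\le1$ we apply (\ref{balance}). The other cases follow from Theorem \ref{compare} and from $b_n'\le L$.

$(ii)$ Elek and Szab\'o \cite{ES} proved that a matrix over the integral group ring of a sofic group has Fuglede-Kadison determinant at least $1$. For $d'_{n-1}$ this means $\int_{(0,L]}\log x\,dN'_{n-1}(x)\ge0$. Consequently
$$
N'_{n-1}(x)\log(1/x)\le L\log L,\qquad0<x<1.
$$
Splitting the integral in (\ref{theta}) at $x=k^{-1/4}$, we get
$$
T_k\le\frac{4L\log L}{\log k}+L\,{\rm e}^{-2\sqrt k/L^2}\le\frac{C(L)}{\log k},\qquad k\ge2.
$$
Take $k=\lfloor\log(1/b_n)/(2\log4)\rfloor$. If $k<2$, then $b_n$ is bounded below by an absolute constant, and $b_n'\le L$ suffices. Otherwise $4^kb_n\le b_n^{1/2}$, and $\log k$ is at least a positive absolute constant times $\log\log(1/b_n)$. We conclude by (\ref{betti}) and (\ref{expo}).
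\end{proof}

\begin{rem}
Soficity enters only through the determinant bound. According to the recent preprint \cite{OAI}, that bound does not hold for all groups. Theorem \ref{main} does not depend on it.
\end{rem}

\section{Novikov-Shubin invariants of quasi-isometric groups.}\label{sec:NS}

For a group of type $F_{n+1}$ and $k\le n$, the Novikov-Shubin invariant of $d_k$ is
$$
\alpha_{k+1}(\G):=\liminf_{\eps\to0}\frac{\log N_k(\eps)}{\log\eps}.
$$
One writes $\alpha_{k+1}=\infty^+$ when $N_k$ vanishes near $0$, that is, when $d_k$ has closed range. These invariants do not depend on the classifying space \cite{GS,Lueck1}.

Positivity of $\alpha_{k+1}$, with $\infty^+$ counted as positive, means that $N_k(\eps)\le c\,\eps^a$ for some $c,a>0$ and all $\eps>0$. Such a bound may fail for matrices over integral group rings, as Grabowski showed \cite{Grabowski}. From now on constants may depend on the two groups.

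\subsection{The first degree without spectral gap}

\begin{Thm}\label{first}
Let $\G$ and $\G'$ be quasi-isometric groups of type $F_{n+1}$, with $n\ge1$. Assume that $\alpha_n(\G)=\infty^+$ and $b_n(\G)=0$. Then $\alpha_{n+1}(\G)>0$ if and only if $\alpha_{n+1}(\G')>0$.
\end{Thm}

\begin{proof}
We first check that $\G'$ satisfies the same assumptions. Theorem \ref{compare} gives $b_n'=0$. Let $\psi$ be in the closure of the range of $d'_{n-1}$, and take the maps of Lemma \ref{app}. Then $\Phi\psi$ is in the closure of the range of $d_{n-1}$, hence in the range itself. Since $d_n'\psi=0$, we get that $\psi=\Psi\Phi\psi-d'_{n-1}K\psi$ is in the range of $d'_{n-1}$. So $\alpha_n(\G')=\infty^+$, and it is enough to prove one implication.

Suppose that $N_n(\rho)\le C\rho^a$ for all $\rho>0$, where we may take $0<a\le2$. Apply (\ref{density}) with $\rho=\sqrt\eps$. By (\ref{expo}) and Lemma \ref{decay}$(ii)$, there is $c>0$ such that
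$$
N_n'(\eps)\le C\big(4^k\eps^{a/2}+{\rm e}^{-ck}\big),\qquad k\ge0,\quad0<\eps\le1.
$$
Now (\ref{balance}), with $u=\eps^{a/2}$, gives $N_n'(\eps)\le C\eps^{a\sigma/2}$.
\end{proof}

\subsection{Groups with rapid decay}

Recall from \cite{Jolissaint} that $\G$ has {\it rapid decay} if there are $C$ and $\beta\ge1$ such that $\|\lambda(y)\|\le C(1+r)^\beta\|y\|_2$ for every function $y$ supported in a ball of radius $r$. Hyperbolic groups and groups acting geometrically on CAT(0) cube complexes have this property (see \cite{CR}). Below it is required of only one of the two groups.

\begin{Thm}\label{RD}
Let $\G$ and $\G'$ be quasi-isometric, and let $\G$ have rapid decay.
\begin{itemize}
\item[$(i)$] Suppose that both groups are of type $F_{n+1}$, and that $b_p(\G)=0$ and $\alpha_{p+1}(\G)>0$ for all $p\le n$. Then $\alpha_{p+1}(\G')>0$ for all $p\le n$.
\item[$(ii)$] Suppose that both groups have finite classifying spaces, and that at most one L$^2$-Betti number of $\G$ is non-zero. If all Novikov-Shubin invariants of $\G$ are positive, then so are all those of $\G'$.
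\end{itemize}
\end{Thm}

\begin{proof}
$(i)$ We show by induction on $p$ that $N_p'$ is bounded by a constant times a positive power of $\eps$. The induction starts from $N'_{-1}=0$.

Assume that $N'_{p-1}(x)\le Cx^{a'}$ and $N_p(x)\le Cx^a$, with $a,a'>0$, and use the domination in degree $p$ given by Lemma \ref{app}. The vector $\theta_{k,j}$ is supported in a ball of radius $C(k+1)$ in $\G'$. So $\Psi^*\theta_{k,j}$ is supported in a ball of radius $C(k+1)$ in $\G$, with a larger $C$, and its $\ell^2$-norm is at most $L$. Rapid decay therefore improves (\ref{expo}) to
$$
\nu_k\le C(1+k)^\beta.
$$
Lemma \ref{decay}$(i)$ gives $T_k\le Ck^{-a'/2}$. Since $b_p=0$, inequality (\ref{density}) with $\rho=\sqrt\eps$ becomes
$$
N_p'(\eps)\le C\big(k^{2\beta}\eps^{a/2}+k^{-a'/2}+\eps\big),\qquad k\ge1,\quad0<\eps\le1.
$$
Choosing $k=\lceil\eps^{-a/(8\beta)}\rceil$, we obtain
$$
N_p'(\eps)\le C\big(\eps^{a/4}+\eps^{aa'/(16\beta)}+\eps\big),
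$$
which completes the induction.

$(ii)$ Choose $p_0$ such that $b_p=0$ for $p\ne p_0$. Part $(i)$ bounds $N_p'$ for $p<p_0$. For the other degrees we use the adjoint complexes, whose differentials are the maps $d_p^*$, numbered from the top degree downwards. They have the same Betti numbers and the same functions $N_p$ as the original ones. Taking adjoints in the homotopy identity, we get
$$
\Phi^*\Psi^*=1+d'^*K^*+K^*d'^*.
$$
So Definition \ref{dom} holds for the adjoint complexes, with $(\Psi^*,\Phi^*,K^*)$ in place of $(\Phi,\Psi,K)$. The support estimate used in $(i)$ is now needed for $\Phi$, and it is again provided by Lemma \ref{app}.

The induction of $(i)$ can then be run from the top degree. The step which bounds the spectral density of $d'^*_{p-1}$ on $\mathcal C'^p$ requires only $b_p=0$, positivity of $\alpha_p(\G)$, and the bound already obtained for $N_p'$. It applies to every $p>p_0$, and bounds $N'_{p-1}$ for all these $p$.
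\end{proof}

\begin{rem}
Two features of (\ref{density}) keep it from answering Gromov's question.

$(a)$ It controls the sum $b_n'+N_n'$. When $b_n'>0$, it says nothing about the decay of $N_n'$.

$(b)$ The term $\eps^2/\rho^2$ is present however fast $N_n$ decays, so the inequality cannot detect exponents larger than $2$. The factor $\nu_k$ causes a further loss.
\end{rem}

\section{Appendix}

We include the construction of the maps used in Sections \ref{sec:comp} and \ref{sec:NS}. It is the standard one, as in \cite{Gersten,Pansu}.

\begin{Lemma}\label{app}
Let $\G$ and $\G'$ be quasi-isometric groups of type $F_{n+1}$. Let $\mathcal C$ and $\mathcal C'$ come from classifying spaces with one vertex and finite $(n+1)$-skeleton. Then there are cochain maps $\Phi:\mathcal C'\to\mathcal C$ and $\Psi:\mathcal C\to\mathcal C'$ in degrees up to $n+1$, and maps $K$ of degree $-1$, with the following properties.
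\begin{itemize}
\item[$(i)$] $\Psi\Phi=1+d'K+Kd'$ in degrees up to $n$.
\item[$(ii)$] $\|\Phi\|_\Sch$, $\|\Psi\|_\Sch$ and $\|K\|_\Sch$ are finite in each degree.
\item[$(iii)$] $\Phi$ and $\Psi^*$ send vectors supported in a ball of radius $r$ in $\G'$ to vectors supported in a ball of radius $C(r+1)$ in $\G$.
\end{itemize}
For finite classifying spaces this holds in all degrees.
\end{Lemma}

\begin{proof}
Let $X$ and $X'$ be the universal covers. After choosing orbit representatives, each cell is labelled by a group element. Let $f$ and $g$ be as in Section \ref{sec:one}. Say that a map of integral cellular chains {\it follows} $f$ if it sends each cell with label $x$ to a chain of uniformly bounded $\ell^1$-norm, supported within uniformly bounded distance of $f(x)$.

We extend $f$ to a chain map $f_*$ which follows $f$, by induction on the dimension. Let $\zeta$ be a cell with label $x$, and suppose that $f_*$ is defined on its boundary. The image of this boundary is a cycle, reduced if it has dimension $0$. After translation by $f(x)^{-1}$, it belongs to a finite set of cycles which does not depend on $\zeta$. Since $X'$ is contractible, we may fix a filling for each of them. We define $f_*\zeta$ by translating the filling back. The chain map $g_*$ is built in the same way.

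Let $\partial$ now denote the cellular boundary. The same induction, applied to the cycles $f_*g_*\zeta-\zeta-h\partial\zeta$, gives a homotopy $h$ which follows the identity and satisfies $f_*g_*=1+\partial h+h\partial$ in dimensions up to $n$.

The fibres of $f$ and $g$ are uniformly finite, and there are finitely many orbits of cells in each dimension considered. So each cell occurs in the images of a bounded number of cells, and the three maps have finite norm $\|\cdot\|_\Sch$. Let $\Phi$, $\Psi$ and $K$ be the transposes of $f_*$, $g_*$ and $h$. Then $(i)$ and $(ii)$ hold. Property $(iii)$ follows because $f$ and $g$ are quasi-isometries.
\end{proof}

The proof also bounds the constant $L$ of Definition \ref{dom}. It depends only on the quasi-isometry constant, on the number of orbits of cells, on the sizes of their boundaries, and on the sizes of the finitely many fillings used.

\end{document}
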